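\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title{An x-ray inequality for cylinder packings in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an x-ray inequality for the directions in a stationary packing of $\R^3$ by congruent, pairwise non-parallel cylinders. It shows that the directions cannot be confined to a set of length zero, or to countably many great circles. It also gives the largest possible density, up to an absolute constant, when the slopes are uniformly distributed on a convex set.
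\end{abstract}

\maketitle

\section{Introduction}

For $x,v\in\R^2$ let
$$ l(x,v)=\{(x+tv,t): t\in\R\}\subset\R^3 $$
be the world line of a particle which starts at $x$ and moves with velocity $v$. Call a set $\A\subset\R^2\times\R^2$ a \emph{gas} if
\begin{equation}\label{gas}
|x-x'+t(v-v')|\geq 1\quad\text{for all } t\in\R
\end{equation}
whenever $(x,v)$ and $(x',v')$ are distinct elements of $\A$. Thus discs of diameter $1$ centred at the particles never overlap. The non-horizontal axes in a packing of infinite cylinders of diameter $1$ form a gas. Conversely, the lines of a gas with speeds at most $V$ are the axes of a packing of cylinders of diameter $(1+V^2)^{-1/2}$. A gas is \emph{skew} if its velocities are all different, that is, if no two of its lines are parallel.

Translations of $\R^3$ act on gases through the maps $\tau_{y,t}(x,v)=(x+y+tv,v)$. By an \emph{ergodic gas} we mean a random gas whose law is invariant and ergodic under this action; it is skew if it is almost surely so. Unless it is almost surely empty, it has an intensity $0<\lambda<\infty$ and a \emph{velocity distribution} $\sigma$, which is a probability measure on $\R^2$. These are defined by
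$$ \E\sum_{(x,v)\in\A} f(x,v)=\lambda\iint f(x,v)\,dx\,d\sigma(v). $$
Its \emph{density} $\theta=\pi\lambda/4$ is the fraction of the plane covered by the discs. We study the problem of finding
$$ \Theta(\sigma)=\sup\{\theta : \text{some skew ergodic gas has density $\theta$ and velocity distribution $\sigma$}\}, $$
and in particular of deciding when it is positive. (The supremum of the empty set is taken to be $0$.)

Two constraints are immediate. The packing bound for discs gives $\Theta(\sigma)\leq\pi/\sqrt{12}$. Also $\Theta(\sigma)=0$ if $\sigma$ has an atom, since a stationary point process of positive intensity is infinite with positive probability. Skewness is essential to the problem. Without it one may arrange the discs in rows and slide the rows at independent random speeds, which realizes every measure on a line with $\theta=\pi/4$.

A.~Bezdek and W.~Kuperberg \cite{BK} showed that no packing of congruent infinite cylinders is denser than the best parallel one. K.~Kuperberg \cite{Ku} found a packing of positive density with no two cylinders parallel, and Ismailescu and Laskawiec \cite{IL} reached density $1/2$. Benjamini, Shamov and Weiss \cite{BSW} recently studied the formulation in terms of moving particles. They pointed out that limits of translates of a non-parallel packing may contain parallel cylinders, and asked about packings for which this does not occur. Such packings give rise to skew ergodic gases (see Section \ref{det-sec}), so the problem above asks which directions they can have. We have not seen it posed in this form, and we know of no earlier restriction on $\sigma$ beyond the absence of atoms.

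The problem also belongs to the theory of stationary line processes. Davidson \cite{D} and Krickeberg \cite{Kr} proved that a second-order stationary line process in the plane with no parallel lines has the same second moments as a mixture of Poisson processes. Their theorem rests on the fact that all pairs of lines with two given distinct directions are translates of each other. This fails in $\R^3$, where such a pair has a distance, and \eqref{gas} is a repulsion which the planar theorem would forbid. Our main result shows that this repulsion is possible only when $\sigma$ is well spread out.

Let $\T=\R/\pi\Z$ be the space of directions in the plane, with uniform probability measure $d\omega$. Write $\ell(v,\omega)$ for the line in $\R^2$ through $v$ with direction $\omega$, and $\omega(v,v')$ for the direction of $v-v'$. The \emph{radial projection} $\pi_v\sigma$ is the image of $\sigma$ under $v'\mapsto\omega(v,v')$.

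\begin{theorem}\label{main}
Suppose that a skew ergodic gas has density $\theta>0$ and velocity distribution $\sigma$. Let $v,v',\omega$ be independent, with laws $\sigma$, $\sigma$, $d\omega$. Then
\begin{equation}\label{lines}
\theta\,\PP\big(\ell(v,\omega(v,v'))\in\LL\big)\leq \PP\big(\ell(v,\omega)\in\LL\big)
\end{equation}
for every Borel set $\LL$ of lines in $\R^2$. Furthermore, $\pi_v\sigma$ is absolutely continuous for $\sigma$-almost every $v$, and
\begin{equation}\label{radial}
\int\|\pi_v\sigma\|_{L^2(\T)}^2\,d\sigma(v)\leq 4\theta^{-2}.
\end{equation}
In particular, $\sigma$ vanishes on every line and on every Borel set of zero one-dimensional Hausdorff measure.
\end{theorem}

Some sets of positive length are excluded as well. The four-corner Cantor set has a radial projection of measure zero from every point, by a theorem of Simon and Solomyak \cite{SS}, and so \eqref{radial} forces $\sigma$ to vanish on it.

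When $\sigma$ has a density $f$, the estimate \eqref{lines} says that the x-ray transform $Xf(\ell)=\int_\ell f$ obeys
\begin{equation}\label{x-ray}
\pi\theta\int_\ell\int_\ell |v-v'|\,f(v)f(v')\leq Xf(\ell)
\end{equation}
for almost every line $\ell$. For uniform distributions on convex sets this is sharp up to a constant.

\begin{theorem}\label{convex}
Let $K\subset\R^2$ be a convex body of area $|K|$ and diameter $D$, and let $\sigma_K$ be the uniform probability measure on $K$. Then
$$ \frac{\pi}{48}\,\frac{|K|}{D^2}\leq\Theta(\sigma_K)\leq\frac{3}{\pi}\,\frac{|K|}{D^2}. $$
\end{theorem}

Thus $\Theta(\sigma_K)$ is comparable to the width of $K$ divided by its diameter. The lower bound comes from a lattice in phase space, an idea which goes back to Kallenberg \cite{Ka}. We use the classical lattice attached to a quaternion division algebra, whose non-vanishing determinant is also exploited in coding theory \cite{BR}.

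We shall obtain Theorem \ref{main} from the following weighted inequality.

\begin{theorem}\label{weighted}
Under the hypotheses of Theorem \ref{main}, every Borel function $\phi:\R^2\times\T\to[0,\infty)$ satisfies
\begin{equation}\label{weighted-est}
\theta\iint\phi\big(v,\omega(v,v')\big)\,\phi\big(v',\omega(v,v')\big)\,d\sigma(v)\,d\sigma(v')
\leq\iint\phi(v,\omega)^2\,d\sigma(v)\,d\omega .
\end{equation}
\end{theorem}

The proof uses the positivity of a spectral measure, as do the linear programming bounds for sphere packings \cite{CE}, together with the invariance of pairs of lines used in \cite{D}, \cite{Kr}. The additional idea is to apply a different angular Fourier multiplier to the particles of each velocity. For most packing problems this would ruin the support condition on which the method depends. Here it does not, because a pair of particles sees only the x-ray transform of the kernel along their relative velocity.

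As an application we have a statement about individual packings, with no randomness in it. Limits of packings are understood in the sense of local convergence of the axes.

\begin{corollary}\label{det}
Suppose that a packing of $\R^3$ by congruent infinite circular cylinders has positive upper density, and that no limit of its translates contains two parallel cylinders. Then the closure of its set of directions cannot be covered by countably many great circles together with a set of length zero. In particular, this closure has Hausdorff dimension at least $1$.
\end{corollary}

These results fall short of a characterization of the measures with $\Theta(\sigma)>0$. Every measure for which we can construct a gas is absolutely continuous, while normalized arc length on a circle satisfies \eqref{weighted-est} with $\theta=1$. (For that measure $(v,\omega(v,v'))$ has law $\sigma\times d\omega$, and one applies Cauchy--Schwarz.) So the dimension bound in Corollary \ref{det} cannot be raised using \eqref{weighted-est} alone. We do not know whether there is a skew ergodic gas of positive density in which all particles have unit speed.

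\section{Notation}

We write $B(y,R)$ for an open disc in $\R^2$, and $\hat g(\xi)=\int g(y)e^{-2\pi i y\cdot\xi}\,dy$. The letter $C$ stands for absolute constants, and $A,A'$ always denote Borel sets of velocities.

A function $\chi$ on $\T$ determines an even function $\chi^\perp$ on $\R^2$, homogeneous of degree zero: for $\xi\neq0$ we let $\chi^\perp(\xi)$ be the value of $\chi$ at the direction perpendicular to $\xi$, and we put $\chi^\perp(0)=0$. For $w\in L^1(\R^2)$ we set $w_\eps(y)=\eps^2w(\eps y)$, so that $\hat w_\eps(\xi)=\hat w(\xi/\eps)$.

We fix a non-zero smooth radial function $b\geq0$ with compact support in $B(0,1/2)$, and let $h=b*b$. Then $h$ is radial, non-negative and supported in $B(0,1)$, and
$$ h(0)=\int b^2,\qquad \hat h(0)=\Big(\int b\Big)^2 . $$
At the end of the argument $b$ will tend to the indicator function of $B(0,1/2)$. On a first reading one may pretend that it equals this function.

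In Sections \ref{deriv}--\ref{angle-sec}, $\A$ is a skew ergodic gas with parameters $\lambda>0$, $\theta$ and $\sigma$. Since $\sigma$ has no atoms, the diagonal $\{v=v'\}$ is null for $\sigma\times\sigma$. Let $\mu$ be the image of $\sigma\times\sigma$ under $(v,v')\mapsto(v,\omega(v,v'))$. We denote the double integral on the left of \eqref{weighted-est} by $Q(\phi)$, and the norm in $L^2(\sigma\times d\omega)$ by $\|\phi\|$. The inequality then reads $\theta Q(\phi)\leq\|\phi\|^2$.

\section{Derivation of Theorem \ref{main} from Theorem \ref{weighted}}\label{deriv}

To get \eqref{lines}, let $\phi(v,\omega)$ be the indicator of the event $\ell(v,\omega)\in\LL$. Both factors in $Q(\phi)$ then equal the indicator of the event that the line through $v$ and $v'$ lies in $\LL$.

Next let $\psi\geq0$ be a bounded Borel function on $\R^2\times\T$, and let $s>0$. Taking $\phi=\psi+s$ and keeping only the cross terms in $Q(\phi)$, we find
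$$ 2s\theta\int\psi\,d\mu\leq(\|\psi\|+s)^2 . $$
Choose $s=\|\psi\|$, or let $s\to0$ if this norm vanishes. We obtain $\theta\int\psi\,d\mu\leq2\|\psi\|$. Hence $\mu$ has a density $p$ with respect to $\sigma\times d\omega$, and $\|p\|\leq2/\theta$. The conditional measure of $\mu$ given $v$ is $\pi_v\sigma$, so $\pi_v\sigma=p(v,\cdot)\,d\omega$ for $\sigma$-almost every $v$. This proves \eqref{radial}.

Suppose that $S$ is a Borel set with $\sigma(S)>0$, and pick $v\in S$ for which $\pi_v\sigma$ is absolutely continuous. Then the set of directions $\omega(v,v')$ with $v'\in S\setminus\{v\}$ is not null. Consequently $S$ does not lie in a line. Since $\omega(v,\cdot)$ is locally Lipschitz away from $v$, the set $S$ also has positive length. This gives the last assertion of Theorem \ref{main}.

Finally we check \eqref{x-ray}. Parameterize lines by their direction $\omega$ and their signed distance $r$ from the origin, and put $d\ell=dr\,d\omega$. Let $s,s'$ be the arc length coordinates of $v,v'$ on the line joining them. We have the classical change of variables
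$$ dv\,dv'=\pi|s-s'|\,ds\,ds'\,d\ell, $$
in which the factor $\pi$ comes from the normalization of $d\omega$. The two sides of \eqref{lines} are therefore the integrals over $\LL$ of the two sides of \eqref{x-ray}. They are finite and $\LL$ is arbitrary, so \eqref{x-ray} holds almost everywhere.

Our task is now to prove Theorem \ref{weighted}.

\section{Pairs of particles}

By invariance under spatial translations, there is a measure $\alpha$ on $\R^2\times\R^2\times\R^2$ such that
\begin{equation}\label{alpha}
\E\sum f(x',x-x',v,v')=\iint f(y,z,v,v')\,dy\,d\alpha(z,v,v')
\end{equation}
for all Borel $f\geq0$. Here the sum runs over ordered pairs of distinct elements $(x,v),(x',v')$ of $\A$. We write $\alpha_{A,A'}$ for the restriction of $\alpha$ to $\{v\in A,\ v'\in A'\}$.

We shall use three properties of $\alpha$. A unit disc contains a bounded number of particles, so
\begin{equation}\label{bounded}
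\alpha\big(B(y,1)\times\R^2\times\R^2\big)\leq C\lambda\quad\text{for all } y .
\end{equation}
By \eqref{gas} and skewness,
\begin{equation}\label{support}
|z|\geq1\quad\text{and}\quad v\neq v'\qquad\text{$\alpha$-almost everywhere.}
\end{equation}
Lastly, $\alpha$ is invariant under each of the maps
$$ S_t(z,v,v')=(z+t(v-v'),v,v'). $$
To see this, apply \eqref{alpha} to $\tau_{0,t}\A$, which has the same law as $\A$, and substitute $y$ for $y+tv'$.

Because of this invariance, the integral of a function against $\alpha$ depends only on its x-ray transform in the direction $v-v'$.

\begin{lemma}\label{xray-lemma}
Let $G\in L^1(\alpha)$ be a Borel function such that $\int_\R G\circ S_t\,dt=0$ at every point with $v\neq v'$. Then $\int G\,d\alpha=0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the indicator of the set $\{0\leq z\cdot(v-v')<|v-v'|^2\}$. If $v\neq v'$, then $\int_\R\zeta\circ S_t\,dt=1$. Using \eqref{support} and the invariance of $\alpha$, we get
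$$ \int G\,d\alpha=\int_\R\int G\,(\zeta\circ S_t)\,d\alpha\,dt=\int\zeta\,\Big(\int_\R G\circ S_{-t}\,dt\Big)\,d\alpha=0 . $$
The same computation with $|G|$ in place of $G$ justifies the changes in the order of integration.
\end{proof}

\section{The spectral reduction}

For each $A$ define the random function
$$ F_A(y)=\sum_{(x,v)\in\A:\ v\in A}b(y-x). $$
At most one term is non-zero, so $F_A$ is bounded. Its mean is $\lambda\sigma(A)\int b$. Let $f_A=F_A(0)-\E F_A(0)$.

We take the probability space to be the space of gases. Spatial translations act on $L^2$ of this space by a strongly continuous unitary group $U_y$, with $U_yF_A(0)=F_A(y)$. By Stone's theorem, $U_y=\int e^{2\pi iy\cdot\xi}\,dP(\xi)$ for a projection-valued measure $P$. Define finite complex measures on $\R^2$ by
$$ m_{A,A'}(\cdot)=\langle P(\cdot)f_A,f_{A'}\rangle . $$
For any $A_1,\dots,A_k$ and any bounded real Borel functions $g_1,\dots,g_k$, we have
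\begin{equation}\label{positive}
\sum_{i,j}\int g_ig_j\,dm_{A_i,A_j}=\E\Big|\sum_i\Big(\int g_i\,dP\Big)f_{A_i}\Big|^2\geq0 .
\end{equation}

The Fourier transform of $m_{A,A'}$ is the covariance of $F_A(y)$ and $F_{A'}(0)$. Separating the terms that come from one particle from those that come from two, we obtain
$$ \int e^{2\pi iy\cdot\xi}\,dm_{A,A'}(\xi)=\lambda\sigma(A\cap A')h(y)+\int h(y-z)\,d\alpha_{A,A'}-\lambda^2\sigma(A)\sigma(A')\hat h(0). $$
Every term is bounded in $y$, by \eqref{bounded}. Integrating against an even function $w\in L^1(\R^2)$ gives
\begin{equation}\label{cov}
\begin{split}
\int\hat w\,dm_{A,A'}={}&\lambda\sigma(A\cap A')\,(h*w)(0)+\int(h*w)(z)\,d\alpha_{A,A'}\\
&-\lambda^2\sigma(A)\sigma(A')\hat h(0)\hat w(0).
\end{split}
\end{equation}

The rest of the proof consists of two propositions. The first says that distant particles have independent velocities on average. It is the only place where ergodicity is needed.

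\begin{proposition}\label{far}
Let $w\in L^1(\R^2)$ be real and even, and let $\Phi(v,v')$ be a bounded Borel function which is continuous off the diagonal. Then
$$ \lim_{\eps\to0}\int\Phi(v,v')\,(h*w_\eps)(z)\,d\alpha_{A,A'}=\lambda^2\hat h(0)\hat w(0)\int_A\int_{A'}\Phi\,d\sigma\,d\sigma . $$
\end{proposition}

The measures $m_{A,A'}$ depend on the gas, and not just on $\lambda$ and $\sigma$. The second proposition says that their angular distributions are nevertheless determined by $\lambda$ and $\sigma$.

\begin{proposition}\label{angle}
For every real $\chi\in C^\infty(\T)$ we have
$$ \int\chi^\perp\,dm_{A,A'}=\lambda h(0)\,\sigma(A\cap A')\int_\T\chi\,d\omega-\lambda^2\hat h(0)\int_A\int_{A'}\chi(\omega(v,v'))\,d\sigma\,d\sigma . $$
\end{proposition}

Let us deduce Theorem \ref{weighted} from Proposition \ref{angle}. Consider first a function
\begin{equation}\label{step}
\phi(v,\omega)=\sum_{i=1}^k1_{A_i}(v)\chi_i(\omega),
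\end{equation}
where the $A_i$ are disjoint and the $\chi_i$ are real and smooth. Take $g_i=\chi_i^\perp$ in \eqref{positive}, and evaluate each term by Proposition \ref{angle} with $\chi=\chi_i\chi_j$. The result is
$$ 0\leq\lambda h(0)\|\phi\|^2-\lambda^2\hat h(0)Q(\phi). $$
As $b$ tends in $L^2$ to the indicator of $B(0,1/2)$, the ratio $\hat h(0)/h(0)$ tends to $\pi/4$. Hence $\theta Q(\phi)\leq\|\phi\|^2$ for all $\phi$ of the form \eqref{step}.

Such functions approximate every continuous compactly supported real function uniformly, so they are dense in the real space $L^2(\mu+\sigma\times d\omega)$. Both $(v,\omega(v,v'))$ and $(v',\omega(v,v'))$ have law $\mu$ under $\sigma\times\sigma$. By Cauchy--Schwarz, $Q$ is therefore a bounded quadratic form on $L^2(\mu)$. The inequality thus extends to all bounded real Borel $\phi$, and then to all Borel $\phi\geq0$ by monotone convergence. This proves Theorem \ref{weighted}, subject to the two propositions.

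\section{Proof of Proposition \ref{far}}

We first show that
\begin{equation}\label{no-atom}
m_{A,A'}(\{0\})=0 .
\end{equation}
It is enough to prove that $P(\{0\})f_A=0$. Since
$$ \E|F_A(0)-F_{A\cap B(0,n)}(0)|^2=\lambda h(0)\,\sigma(A\setminus B(0,n))\to0\quad\text{as } n\to\infty, $$
we may assume that $A$ is bounded.

By the mean ergodic theorem, $P(\{0\})f_A$ is the limit in $L^2$, as $R\to\infty$, of the average of $F_A-\E F_A(0)$ over $B(0,R)$. It is invariant under spatial translations. Now replace $\A$ by $\tau_{0,t}\A$, with $t$ fixed. The contribution of a particle to $\int_{B(0,R)}F_A$ can change only if the particle starts within distance $1+|t|\sup_A|v|$ of the boundary circle. There are $O(R)$ such particles, so the average changes by $O(1/R)$. Thus $P(\{0\})f_A$ is invariant under time translations too. By ergodicity it is constant, and as it has mean zero it vanishes. This proves \eqref{no-atom}.

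Now apply \eqref{cov} to $w_\eps$. The functions $\hat w(\xi/\eps)$ are uniformly bounded, and they tend to zero for each $\xi\neq0$ by the Riemann--Lebesgue lemma. So the left side of \eqref{cov} tends to zero, by \eqref{no-atom}. Also
$$ |(h*w_\eps)(0)|\leq\|h\|_\infty\int_{B(0,\eps)}|w|\to0 . $$
This proves the proposition when $\Phi=1$, for all $A$ and $A'$.

For general $\Phi$ we may split $w$ into its positive and negative parts, and so assume $w\geq0$. Let $\nu_\eps$ be the image of $(h*w_\eps)(z)\,d\alpha_{A,A'}$ under $(z,v,v')\mapsto(v,v')$. Let $\nu$ be the restriction of $\lambda^2\hat h(0)\hat w(0)\,\sigma\times\sigma$ to $A\times A'$. These are finite positive measures. By the case already treated, $\nu_\eps$ converges to $\nu$ on every product of two Borel sets, and in particular the total masses converge.

An open subset $O$ of $\R^4$ is a countable disjoint union of half-open cubes, so Fatou's lemma gives $\liminf\nu_\eps(O)\geq\nu(O)$. Hence $\nu_\eps\to\nu$ weakly. The discontinuities of $\Phi$ lie on the diagonal, which is $\nu$-null. Therefore $\int\Phi\,d\nu_\eps\to\int\Phi\,d\nu$, as required. \qed

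\section{Proof of Proposition \ref{angle}}\label{angle-sec}

The multiplier $\chi^\perp$ is discontinuous at the origin, so we begin by removing the low frequencies. Fix a real radial Schwartz function $w$ such that $\hat w$ has compact support and equals $1$ near the origin. Put
$$ g_\eps(\xi)=\chi^\perp(\xi)\big(1-\hat w(\xi/\eps)\big). $$
This function is even and smooth, it vanishes near the origin, and each of its derivatives is bounded. So there is a Schwartz function $k_\eps$ with $\hat k_\eps=g_\eps\hat h$.

Apply \eqref{cov} to the function whose Fourier transform is $g_\eps(\xi)\hat w(\xi/R)$, and let $R\to\infty$. The convolution of this function with $h$ tends to $k_\eps$ in the Schwartz topology, so \eqref{bounded} allows us to pass to the limit. We get
\begin{equation}\label{truncated}
\int g_\eps\,dm_{A,A'}=\lambda\sigma(A\cap A')\int g_\eps\hat h\,d\xi+\int k_\eps(z)\,d\alpha_{A,A'} .
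\end{equation}

The function $k_\eps$ is not supported in the unit disc, and we cannot apply \eqref{support} to it directly. Instead we compare it with a radial function. For $v\neq v'$ define
$$ G(z,v,v')=1_A(v)1_{A'}(v')\Big[k_\eps(z)-\chi(\omega(v,v'))\,(h-h*w_\eps)(z)\Big], $$
and let $G=0$ when $v=v'$. By \eqref{bounded} we have $G\in L^1(\alpha)$. The Fourier transform in $z$ of the expression in brackets is
$$ \big(\chi^\perp(\xi)-\chi(\omega(v,v'))\big)\big(1-\hat w(\xi/\eps)\big)\hat h(\xi), $$
which vanishes on the line $\xi\cdot(v-v')=0$. By the projection-slice theorem, $G(\cdot,v,v')$ has integral zero along every line parallel to $v-v'$. Lemma \ref{xray-lemma} now gives $\int G\,d\alpha=0$. Since $h(z)=0$ almost everywhere by \eqref{support}, this means that
$$ \int k_\eps(z)\,d\alpha_{A,A'}=-\int\chi(\omega(v,v'))\,(h*w_\eps)(z)\,d\alpha_{A,A'} . $$

Let $\eps\to0$. By Proposition \ref{far}, the last expression tends to
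$$ -\lambda^2\hat h(0)\int_A\int_{A'}\chi(\omega(v,v'))\,d\sigma\,d\sigma . $$
The functions $g_\eps$ converge boundedly to $\chi^\perp$. So the left side of \eqref{truncated} tends to $\int\chi^\perp\,dm_{A,A'}$. Because $\hat h$ is radial with integral $h(0)$, we also have
$$ \int g_\eps\hat h\,d\xi\to h(0)\int_\T\chi\,d\omega . $$
Inserting these three limits into \eqref{truncated} proves the proposition. \qed

\section{Proof of Theorem \ref{convex}}

For the upper bound, take $f=1_K/|K|$ in \eqref{x-ray}. If $\ell$ meets $K$ in a chord of length $L$, then $Xf(\ell)=L/|K|$ and the double integral is $L^3/(3|K|^2)$. Hence
$$ \theta L^2\leq 3|K|/\pi $$
for almost every chord. Given $L_0<D$, choose two interior points of $K$ at distance greater than $L_0$. Every line sufficiently close to the one joining them has $L>L_0$. Letting $L_0\to D$, we get $\theta\leq3|K|/(\pi D^2)$.

For the lower bound, let $\Lambda\subset\R^2\times\R^2$ be the lattice of all pairs
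$$ x=(a_1+a_3\sqrt3,\ -a_2+a_4\sqrt3),\qquad v=(a_2+a_4\sqrt3,\ a_1-a_3\sqrt3),\qquad a_i\in\Z . $$
It has covolume $(2\sqrt3)^2=12$, and
$$ \det(x,v)=a_1^2+a_2^2-3a_3^2-3a_4^2 . $$
If this integer vanishes, then $3$ divides $a_1$ and $a_2$, and hence also $a_3$ and $a_4$. By descent all the $a_i$ are zero. So $|\det|\geq1$ on $\Lambda\setminus\{0\}$. The dual lattice $\Lambda^*$ is given by the same formulas with $a_1,a_2\in\frac12\Z$ and $a_3,a_4\in\frac16\Z$. It lies in $\frac16\Lambda$, so $|\det|\geq1/36$ on $\Lambda^*\setminus\{0\}$.

Let $Y$ be the set of all lattices $\Gamma\subset\R^4$ of covolume $12$ such that
$$ |\det|\geq1\ \text{ on }\Gamma\setminus\{0\},\qquad|\det|\geq1/36\ \text{ on }\Gamma^*\setminus\{0\}. $$
This set is non-empty and closed. Its members have no non-zero vectors of length less than $1$, so it is compact by Mahler's criterion. The shear $(x,v)\mapsto(x+tv,v)$ acts on dual lattices by $(\xi,\eta)\mapsto(\xi,\eta-t\xi)$. Both maps preserve $\det$, so $Y$ is invariant under shears.

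It follows that the maps $\tau_{y,t}$ define a continuous action of $\R^3$ on the compact space of all translates of members of $Y$. Since $\R^3$ is abelian, this action has an ergodic invariant probability measure. Let $M$ be a random translate with this law, and let $\Gamma$ be its underlying lattice.

Spatial translations do not change $\Gamma$. So the conditional law of $M$ given $\Gamma$ is a measure on the torus $\R^4/\Gamma$ which is invariant under $\R^2\times\{0\}$. This subgroup is dense in the torus, because $\Gamma^*$ has no non-zero element of the form $(0,\eta)$. The conditional law is therefore Haar measure, and $M$ has intensity measure $dx\,dv/12$.

Now put
$$ \A=\{(Dx,v):(x,v)\in M,\ v\in K\}. $$
If $(x,v)$ and $(x',v')$ are distinct points of $M$, then for every $t$
$$ |D(x-x')+t(v-v')|\,|v-v'|\geq D\,|\det(x-x',v-v')|\geq D . $$
This shows that $v\neq v'$. When $v,v'\in K$ we have $|v-v'|\leq D$, so it also gives \eqref{gas}. Applying $\tau_{y,t}$ to $\A$ corresponds to applying $\tau_{y/D,t/D}$ to $M$. Hence $\A$ is a skew ergodic gas. Its velocity distribution is $\sigma_K$ and its intensity is $\lambda=|K|/(12D^2)$, so $\theta=\pi|K|/(48D^2)$. \qed

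\section{Proof of Corollary \ref{det}}\label{det-sec}

Rescale so that the cylinders have diameter $1$. Sort them into three classes according to which coordinate of the direction vector is largest in absolute value, breaking ties arbitrarily. One class has positive upper density. After permuting the coordinates, its axes are the lines of a gas $\A_0$ whose speeds are at most $\sqrt2$. Let $V$ be the closure of the set of velocities of $\A_0$.

Each of these cylinders meets each horizontal plane in an ellipse of bounded diameter. By Fubini's theorem there are $c>0$, radii $R_n\to\infty$ and times $t_n$ such that at least $cR_n^2$ particles lie in $B(0,R_n)$ at time $t_n$. For large $n$, these particles remain in $B(0,2R_n)$ throughout the time interval $I_n=[t_n,t_n+\sqrt{R_n}]$.

Let $Z$ be the closure of the orbit of $\A_0$ in the space of closed subsets of $\R^2\times V$, with the topology of local convergence. This is a compact metrizable space on which $\R^3$ acts continuously. Condition \eqref{gas} passes to limits, so every element of $Z$ is a gas. Moreover, the lines of such a gas are among the axes of a limit of translates of the whole packing, as one sees by passing to a subsequence. So every element of $Z$ is skew.

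Average the point masses at $\tau_{-y,t}\A_0$ over $y\in B(0,3R_n)$ and $t\in I_n$, and take a weak limit along a subsequence. The limit is an invariant probability measure on $Z$. The function $\A\mapsto\sum_{(x,v)\in\A}b(x)$ is continuous on $Z$. Its integrals against the averages are bounded away from zero, so its integral against the limit is positive. Some ergodic component is therefore a skew ergodic gas of positive density, with velocity distribution $\sigma$ carried by $V$.

By Theorem \ref{main}, $V$ cannot be covered by countably many lines and a set of length zero. The map which sends $v$ to the direction of $(v,1)$ is bi-Lipschitz on $V$, and the preimage of a great circle under this map is a line or is empty. The corollary follows. \qed

\begin{thebibliography}{10}

\bibitem{BR} J.-C. Belfiore and G. Rekaya, \emph{Quaternionic lattices for space-time coding}, Proc. IEEE Information Theory Workshop (Paris, 2003), 267--270.

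\bibitem{BSW} I. Benjamini, A. Shamov and B. Weiss, \emph{Non-colliding billiards in the plane}, preprint, arXiv:2605.23575.

\bibitem{BK} A. Bezdek and W. Kuperberg, \emph{Maximum density space packing with congruent circular cylinders of infinite length}, Mathematika \textbf{37} (1990), 74--80.

\bibitem{CE} H. Cohn and N. Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem{D} R. Davidson, \emph{Construction of line processes: second-order properties}, in Stochastic Geometry (E. F. Harding and D. G. Kendall, eds.), Wiley, 1974.

\bibitem{IL} D. Ismailescu and P. Laskawiec, \emph{Dense packings with nonparallel cylinders}, Elem. Math. \textbf{74} (2019), 89--103.

\bibitem{Ka} O. Kallenberg, \emph{A counterexample to R. Davidson's conjecture on line processes}, Math. Proc. Cambridge Philos. Soc. \textbf{82} (1977), 301--307.

\bibitem{Kr} K. Krickeberg, \emph{Invariance properties of the correlation measure of line processes}, in Stochastic Geometry (E. F. Harding and D. G. Kendall, eds.), Wiley, 1974.

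\bibitem{Ku} K. Kuperberg, \emph{A nonparallel cylinder packing with positive density}, Mathematika \textbf{37} (1990), 324--331.

\bibitem{SS} K. Simon and B. Solomyak, \emph{Visibility for self-similar sets of dimension one in the plane}, Real Anal. Exchange \textbf{32} (2006/07), 67--78.

\end{thebibliography}

\end{document}
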